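\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\tilde{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Anisotropic minimizers by comparison at fixed covariance]{Global Minimizers of Anisotropic Interaction Energies in 2D by Comparison at Fixed Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo and Shu proved that a planar interaction energy with quadratic attraction and anisotropic Riesz repulsion of nonnegative Fourier transform has a unique global minimizer up to translation, given by an explicit profile on an ellipse or a segment. We give a short, self-contained proof by direct comparison. Replacing a measure by the elliptic profile with the same covariance matrix preserves the attractive energy and lowers the repulsive energy of all its one-dimensional projections at once. It remains to minimize a strictly convex function of a $2\times2$ matrix. Existence, uniqueness and shape are obtained together, and the degenerate case needs no approximation. The proof covers all exponents $0<s<2$ and adapts to the logarithmic potential.
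\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the minimization, over all Borel probability measures $\rho$ on $\R^2$, of the energy
\begin{equation}\label{E}
E[\rho]=\frac12\iint W(\bx-\by)\rd\rho(\by)\rd\rho(\bx),
\end{equation}
where the potential combines an anisotropic repulsion with a quadratic attraction:
\begin{equation}\label{W}
W(\bx)=K(\bx)+|\bx|^2,\qquad K(\bx)=|\bx|^{-s}\Omega(\theta),\qquad 0<s<2 .
\end{equation}
We write $\bx=|\bx|\vec e_\theta$ with $\vec e_\theta=(\cos\theta,\sin\theta)$, and set $K(0)=+\infty$. The standing assumption on the angle function is
\[
\text{{\bf (H)}: $\Omega$ is smooth, strictly positive and $\pi$-periodic.}
\]
The Fourier transform of $K$ then has the form $|\xi|^{s-2}\tO(\varphi)$, where $\xi=|\xi|\vec e_\varphi$. Uniqueness of minimizers is always meant up to translation.

When $\Omega=1$, the minimizer is the fractional Barenblatt profile \cite{CV}
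\begin{equation}\label{rho2}
\rho_2(\bx)=C_2(R_2^2-|\bx|^2)_+^{s/2}.
\end{equation}
We will use neither this fact nor the value of $R_2>0$; the constant $C_2$ normalizes the mass to $1$.

The anisotropic theory began with the logarithmic kernel $-\ln|\bx|+\alpha\cos^2\theta$, which comes from dislocation theory. Its minimizer is a semicircle law on a segment for $\alpha=1$ \cite{MRS} and is uniform on an ellipse for $0<\alpha<1$ \cite{CMMRSV}; a short proof for this kernel is given in \cite{MMRSVshort}. Carrillo and Shu \cite[Theorem 3.1]{CS} found the general result: if $0<s<1$ and $\tO\ge0$, then the unique minimizer is a linear image of $\rho_2$, and it is two-dimensional whenever $\tO>0$. They also treated logarithmic kernels and, under a reflection symmetry, the range $1\le s<2$. We know of two approaches to their theorem.
\begin{itemize}
\item In \cite{CS}, the kernel is decomposed into one-dimensional kernels in order to compute the potential of a linear image of $\rho_2$. The Euler--Lagrange condition becomes a nonlinear system for the semi-axes and the orientation. For $\tO>0$ it is solved by two intermediate value arguments linked by a Jacobian computation. Two approximation arguments then give the case $\tO\ge0$.
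\item In \cite{MMRSV3d} (Coulomb kernels in 3D), \cite{Mora} (logarithmic kernels in 2D) and \cite{FMMRSV} (Riesz kernels, including $0<s<2$ in 2D), the potential is computed by Fourier inversion. For Riesz kernels this involves Bessel and hypergeometric functions. The nonlinear system is solved in \cite{FMMRSV} by a continuity method starting from the isotropic case, and degenerate kernels are discussed separately.
\end{itemize}
Both approaches also rest on a preliminary theory: existence of a compactly supported minimizer, strict convexity of $E$, and sufficiency of the Euler--Lagrange conditions.

Our aim is to prove the theorem without this theory, without computing any planar potential, and without solving any system. Let $\rho$ have center of mass $0$ and covariance matrix $\Sigma$, and let $\rho_\Sigma$ be the linear image of $\rho_2$ with the same covariance. We show that
\begin{equation}\label{key}
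E[\rho]\ \ge\ E[\rho_\Sigma]=\frac\kappa2\int_{-\pi}^{\pi}(\vec e_\varphi\cdot\Sigma\vec e_\varphi)^{-s/2}\,\tO(\varphi)\rd\varphi+\tr\Sigma,\qquad\kappa=\kappa(s)>0.
\end{equation}
The reason is that the repulsive energy is a positive average of energies of the one-dimensional projections. In each direction the projections of $\rho$ and $\rho_\Sigma$ have the same variance, and that of $\rho_\Sigma$ has the least energy possible for this variance. The right side of \eqref{key} is strictly convex in $\Sigma$. Its minimum over the closed cone of positive semidefinite matrices gives an ellipse if it lies in the interior, and a segment if it lies on the boundary.

What is new here is the comparison \eqref{key} and its use in place of the planar Euler--Lagrange conditions. The ingredients have earlier sources. The passage to one dimension, and the observation that all projections of a linear image of $\rho_2$ are dilates of the one-dimensional minimizer, are due to Carrillo and Shu \cite[Corollary 2.3 and Lemma 3.4]{CS}. For diagonal $\Sigma$, the right side of \eqref{key} is the Lyapunov function of \cite[Section 4]{CS}. Selecting the ellipse through an auxiliary function of a matrix is an idea from \cite{MMRSV3d,Mora}. Matching covariances is familiar from the maximum entropy property of Gaussians; see \cite{KPS} for a recent application to a free energy. The equality case uses an argument of R\'enyi \cite{Renyi}.

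In Section \ref{sec_1D} we express the energy through projections and solve the one-dimensional problem, using an integral formula derived in Appendix \ref{app}. Section \ref{sec_ell} proves the theorem. No result of the papers above is assumed in this proof. The last two sections are complements: Section \ref{sec_sharp} shows that the sign condition is sharp, and Section \ref{sec_log} treats the logarithmic potential. We do not revisit the results of \cite{CS} on the gradient flow, or on the structure of minimizers when $\tO$ changes sign.

\section{Fourier transform and one-dimensional projections}\label{sec_1D}

We use the convention $\hat\mu(\xi)=\int e^{-2\pi i\bx\cdot\xi}\rd\mu(\bx)$. If a distribution on $\R^2$ is homogeneous of degree $-s$ and smooth away from $0$, then its Fourier transform is homogeneous of degree $s-2$ and smooth away from $0$ \cite[Theorems 7.1.16 and 7.1.18]{Hor}. Since $s-2>-2$, no term supported at the origin can occur, so that
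\begin{equation}\label{FT}
\hat K(\xi)=|\xi|^{s-2}\,\tO(\varphi).
\end{equation}
This defines $\tO$. It is smooth, real, $\pi$-periodic and not identically zero. No formula for it will be needed.

\subsection{Decomposition of the energy}

For a probability measure $\rho$ on $\R^2$, let $P_\varphi\rho$ be its push-forward by $\bx\mapsto\bx\cdot\vec e_\varphi$, so that $\widehat{P_\varphi\rho}(t)=\hat\rho(t\vec e_\varphi)$. For a finite signed measure $\mu$ on $\R$, put
\[
J[\mu]=\int_0^\infty|\hat\mu(t)|^2\,t^{s-1}\rd t\in[0,\infty].
\]

\begin{lemma}\label{lem_slice}
Assume {\bf (H)} and $\tO\ge0$. For every probability measure $\rho$ on $\R^2$,
\begin{equation}\label{slice}
\iint K(\bx-\by)\rd\rho(\by)\rd\rho(\bx)=\int_{-\pi}^{\pi}J[P_\varphi\rho]\,\tO(\varphi)\rd\varphi ,
\end{equation}
where both sides may be infinite and $\infty\cdot0=0$.
\end{lemma}

\begin{proof}
Let $K_\epsilon$ be the convolution of $K$ with $\epsilon^{-2}e^{-\pi|\bx|^2/\epsilon^2}$. Its Fourier transform is integrable, so Fourier inversion and Fubini's theorem give
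\[
\iint K_\epsilon(\bx-\by)\rd\rho(\by)\rd\rho(\bx)=\int_{\R^2}e^{-\pi\epsilon^2|\xi|^2}\hat K(\xi)|\hat\rho(\xi)|^2\rd\xi .
\]
As $\epsilon\to0$, the right side tends to that of \eqref{slice}, by monotone convergence and polar coordinates.

On the left, $K_\epsilon(\bx)=\epsilon^{-s}K_1(\bx/\epsilon)$ tends to $K$ locally uniformly away from $0$, and to $+\infty$ at $0$. The function $K_1$ is bounded, and $|\bx|^sK_1(\bx)=K_{1/|\bx|}(\bx/|\bx|)$ stays bounded as $|\bx|\to\infty$. Hence $K_1\le CK$ by {\bf (H)}, and by scaling $0\le K_\epsilon\le CK$ for all $\epsilon$. We conclude by dominated convergence if the left side of \eqref{slice} is finite, and by Fatou's lemma otherwise.
\end{proof}

\subsection{One-dimensional minimizers with prescribed variance}

Let $h$ be the probability density on $\R$ proportional to $(1-y^2)_+^{(1+s)/2}$. For $v\ge0$, let $\nu_v$ be the dilate of $h$ with variance $v$, where $\nu_0$ is the Dirac mass at $0$.

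\begin{proposition}\label{prop_1D}
There is $\kappa=\kappa(s)\in(0,\infty)$ such that every probability measure $\mu$ on $\R$ with $\int y^2\rd\mu=v<\infty$ satisfies
\[
J[\mu]\ge J[\nu_v]=\kappa v^{-s/2},
\]
with equality only if $\mu=\nu_v$.
\end{proposition}

The proof uses the following property of $h$. For $0<s<1$, the function $U$ below is a multiple of $|\cdot|^{-s}*h$, and the lemma is the known optimality condition for the one-dimensional Barenblatt profile \cite{CV}, which is also an input in \cite{CS}. A full proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem_U}
The function $\hat h(t)t^{s-1}$ is integrable on $(0,\infty)$, and there is $A>0$ such that
\[
U(x):=\int_0^\infty\hat h(t)\cos(2\pi tx)\,t^{s-1}\rd t\ \ge\ A(1-sx^2),\qquad x\in\R,
\]
with equality for $|x|\le1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_1D}]
We have $0<J[h]<\infty$ by Lemma \ref{lem_U}, and dilation by $r>0$ multiplies $J$ by $r^{-s}$. This gives the formula for $J[\nu_v]$. The case $v=0$ is trivial, so after a dilation we may assume $\nu_v=h$. Since $\hat h$ is real, expanding $|\hat h+(\hat\mu-\hat h)|^2$ gives
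\[
J[\mu]=J[h]+J[\mu-h]+2\int_\R U\rd(\mu-h).
\]
The measures $\mu$ and $h$ have the same mass and second moment, so we may replace $U$ by $U-A(1-sx^2)$ in the last term. This function is nonnegative and vanishes on the support of $h$. Therefore $J[\mu]\ge J[h]+J[\mu-h]$, and $J[\mu-h]>0$ unless $\mu=h$.
\end{proof}

\section{Minimizers for nonnegative $\tO$}\label{sec_ell}

Let $\cR_\eta$ be the counterclockwise rotation by $\eta$. For $a,b\ge0$, let $\rho_{a,b,\eta}$ be the push-forward of $\rho_2$ by $\cR_\eta\diag(a,b)$. Its support is a solid ellipse if $a,b>0$, and a segment if $a=0<b$. Since $\rho_{a,a,\eta}$ does not depend on $\eta$, we agree to take $\eta=0$ when $a=b$.

\begin{theorem}\label{thm_ell}
Let $W$ be as in \eqref{W} with $0<s<2$, and assume {\bf (H)} and $\tO\ge0$. Then $E$ has a unique minimizer up to translation, and exactly one of the following describes it:
\begin{itemize}
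\item[(i)] it is $\rho_{a,b,\eta}$, for a unique $(a,b,\eta)\in(0,\infty)^2\times[0,\pi/2)$;
\item[(ii)] it is $\rho_{0,b,\eta}$, for a unique $(b,\eta)\in(0,\infty)\times[0,\pi)$.
\end{itemize}
Case {\rm(ii)} requires $\tO(\eta)=0$ and $s<1$. In particular, {\rm(i)} holds if $\tO$ is strictly positive.
\end{theorem}

\begin{remark}
For $0<s<1$ this is \cite[Theorem 3.1]{CS}, where the convention for $a=b$ is implicit. For $1\le s<2$ the condition $\tO\ge0$ is automatic \cite[Section 8]{CS}, so we also recover the theorem of that section, without its symmetry assumption.
\end{remark}

Let $S_+$ be the closed cone of symmetric positive semidefinite $2\times2$ matrices, and write $\Sigma_\varphi=\vec e_\varphi\cdot\Sigma\vec e_\varphi$. If $\rho$ has center of mass $0$ and covariance $\Sigma=\int\bx\bx^\top\rd\rho\in S_+$, then
\begin{equation}\label{cov}
\int_\R y^2\rd(P_\varphi\rho)(y)=\Sigma_\varphi,\qquad\frac12\iint|\bx-\by|^2\rd\rho(\by)\rd\rho(\bx)=\tr\Sigma .
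\end{equation}
We begin by constructing the competitor.

\begin{lemma}\label{lem_lin}
For each $\Sigma\in S_+$, exactly one linear image $\rho_\Sigma$ of $\rho_2$ has covariance $\Sigma$. It satisfies $P_\varphi\rho_\Sigma=\nu_{\Sigma_\varphi}$ for all $\varphi$.
\end{lemma}

\begin{proof}
The image of $\rho_2$ by a matrix $T$ has covariance $mTT^\top$, where $m=\int x_1^2\rd\rho_2$. Thus $T=(\Sigma/m)^{1/2}$ gives existence. By scaling in $x_2$,
\[
\int_\R(R_2^2-x_1^2-x_2^2)_+^{s/2}\rd x_2=C(R_2^2-x_1^2)_+^{(1+s)/2}.
\]
As $\rho_2$ is radial, its image by any linear functional is therefore some $\nu_v$. This applies to every projection of a linear image of $\rho_2$, and \eqref{cov} identifies $v$. Uniqueness follows because the projections determine the Fourier transform.
\end{proof}

For $\Sigma\in S_+$, define
\begin{equation}\label{cE}
\cE(\Sigma)=\frac\kappa2\int_{-\pi}^{\pi}\Sigma_\varphi^{-s/2}\,\tO(\varphi)\rd\varphi+\tr\Sigma\in(0,\infty].
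\end{equation}

\begin{proposition}\label{prop_comp}
Assume {\bf (H)} and $\tO\ge0$. If a probability measure $\rho$ has center of mass $0$ and covariance $\Sigma$, then
\[
E[\rho]\ge E[\rho_\Sigma]=\cE(\Sigma).
\]
If $E[\rho]=\cE(\Sigma)<\infty$, then $\rho=\rho_\Sigma$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_1D}, \eqref{cov} and Lemma \ref{lem_lin},
\[
J[P_\varphi\rho]\ge J[P_\varphi\rho_\Sigma]=\kappa\Sigma_\varphi^{-s/2}\qquad\text{for every }\varphi.
\]
Integrate against $\frac12\tO(\varphi)\rd\varphi$ and add $\tr\Sigma$. By Lemma \ref{lem_slice} and \eqref{cov}, this is the first claim.

If $E[\rho]=\cE(\Sigma)<\infty$, then Proposition \ref{prop_1D} gives $P_\varphi\rho=P_\varphi\rho_\Sigma$ for almost every $\varphi$ in the nonempty open set $\{\tO>0\}$. Two nonparallel such directions confine $\rho$ to a bounded parallelogram. For every integer $k\ge0$, the polynomial $\xi\mapsto\int(\bx\cdot\xi)^k\rd(\rho-\rho_\Sigma)$ vanishes on infinitely many lines, so it is zero. Thus $\rho$ and $\rho_\Sigma$ are compactly supported and have the same moments. They coincide by the Weierstrass approximation theorem.
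\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
{\bf STEP 1}: Existence and uniqueness.

The function $\cE$ is finite at the identity matrix $I$, is lower semicontinuous on $S_+$ by Fatou's lemma, and satisfies $\cE(\Sigma)\ge\tr\Sigma$. Hence it attains its minimum. It is strictly convex where it is finite, because $v\mapsto v^{-s/2}$ is strictly convex, $\Sigma_\varphi$ is linear in $\Sigma$, and two different quadratic forms agree on at most two lines. So the minimum point $\Sigma^*$ is unique.

A measure of finite energy has finite second moments, since $W\ge|\bx|^2$, and can be translated to have center of mass $0$. Proposition \ref{prop_comp} now shows that $\rho_{\Sigma^*}$ is the unique minimizer of $E$.

\smallskip
{\bf STEP 2}: The two cases.

By Lemma \ref{lem_lin}, $\rho_{\Sigma^*}=\rho_{a,b,\eta}$ if and only if $\Sigma^*=m\,\cR_\eta\diag(a^2,b^2)\cR_{-\eta}$. Also $\Sigma^*\ne0$, since $\cE(0)=\infty$. If $\Sigma^*$ has rank two, then either it is a multiple of $I$, or it has exactly one eigenvector $\vec e_\eta$ with $\eta\in[0,\pi/2)$. This is case (i). If it has rank one, its kernel contains exactly one $\vec e_\eta$ with $\eta\in[0,\pi)$. This is case (ii).

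In case (ii) we have $\Sigma^*_\varphi=mb^2\sin^2(\varphi-\eta)$. For $\epsilon>0$, the inequality $\cE(\Sigma^*)\le\cE(\Sigma^*+\epsilon I)$ reads
\[
\frac\kappa2\int_{-\pi}^{\pi}\frac{(\Sigma^*_\varphi)^{-s/2}-(\Sigma^*_\varphi+\epsilon)^{-s/2}}{\epsilon}\,\tO(\varphi)\rd\varphi\le2 .
\]
Letting $\epsilon\to0$, Fatou's lemma gives $\int_{-\pi}^\pi|\sin(\varphi-\eta)|^{-2-s}\,\tO(\varphi)\rd\varphi<\infty$, which forces $\tO(\eta)=0$. Finally, $\rho_{0,b,\eta}$ has a continuous density along a line, so its energy is finite only if $s<1$.
\end{proof}

\begin{remark}
If $|\bx|^2$ in \eqref{W} is replaced by $\bx\cdot Q\bx$ with $Q$ positive definite, the proof is the same, with $\tr(Q\Sigma)$ in place of $\tr\Sigma$.
\end{remark}

\section{Sharpness of the sign condition}\label{sec_sharp}

The following converse is known from \cite[Proposition 2.5 and Remark 3.6]{CS}. As in that paper, we perturb by a high-frequency wave. Localizing the wave in space from the outset avoids truncation estimates.

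\begin{proposition}
Assume {\bf (H)} and $\tO(\varphi_0)<0$ for some $\varphi_0$. Then no $\rho=\rho_{a,b,\eta}$ with $a,b>0$ minimizes $E$.
\end{proposition}

\begin{proof}
Take a smooth $\psi\not\equiv0$ with compact support in $\{\rho>0\}$, and let $w_\lambda=\Delta(\psi\, e^{2\pi i\lambda\bx\cdot\vec e_{\varphi_0}})$. The function $H(\xi)=|2\pi\xi|^4\hat K(\xi)$ is continuous and homogeneous of degree $2+s$. By dominated convergence, as $\lambda\to\infty$,
\[
\lambda^{-2-s}\iint K(\bx-\by)w_\lambda(\by)\overline{w_\lambda(\bx)}\rd\by\rd\bx
=\int_{\R^2}H\Big(\vec e_{\varphi_0}+\frac\xi\lambda\Big)|\hat\psi(\xi)|^2\rd\xi\ \to\ H(\vec e_{\varphi_0})\|\psi\|_{L^2}^2<0 .
\]
The double integral equals $2E[\operatorname{Re}w_\lambda]+2E[\operatorname{Im}w_\lambda]$, because $K$ is even and $w_\lambda$ has zero mass and zero first moments. For large $\lambda$, one of these two real functions, say $\mu$, has $E[\mu]<0$. For small $\epsilon>0$, both $\rho\pm\epsilon\mu$ are probability measures, and the mean of their energies is $E[\rho]+\epsilon^2E[\mu]<E[\rho]$.
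\end{proof}

\section{The logarithmic case $s=0$}\label{sec_log}

Let $L(\bx)=-\ln|\bx|+\Omega(\theta)$ with $L(0)=+\infty$, and let $E_{\log}$ be the energy \eqref{E} with potential $L+|\bx|^2$. Away from the origin, $\hat L(\xi)=|\xi|^{-2}\tO_{\log}(\varphi)$ with $\tO_{\log}$ smooth and $\pi$-periodic. We take $s=0$ and $R_2=1$ in the definitions of $\rho_2$ and $h$. Then $\rho_2$ is uniform on the unit disk, $\nu_v$ is a semicircle law, and Lemma \ref{lem_lin} is unchanged. The next result is from \cite[Section 7]{CS}.

\begin{theorem}
Assume {\bf (H)} and $\tO_{\log}\ge0$. Then the conclusions of Theorem \ref{thm_ell} hold for $E_{\log}$, with $\tO_{\log}$ in place of $\tO$.
\end{theorem}

Here we quote one classical result \cite[Section IV.5]{ST}. Write $J_0[\mu]=-\iint\ln|x-y|\rd\mu(y)\rd\mu(x)$. For each $v>0$, the semicircle law $\nu_v$ is the unique minimizer of $J_0[\mu]+\frac1{2v}\int y^2\rd\mu$ among probability measures on $\R$ with finite second moment. Consequently Proposition \ref{prop_1D} holds for $J_0$, with minimal value $J_0[\nu_1]-\frac12\ln v$.

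\begin{proof}
Set $L_1(\bx)=-\int_{-\pi}^\pi\ln|\bx\cdot\vec e_\varphi|\,\tO_{\log}(\varphi)\rd\varphi$. On $\R$, the Fourier transform of $-\ln|y|$ equals $1/(2|t|)$ away from $0$. Hence, for $\psi\in C_c^\infty(\R^2\setminus\{0\})$,
\[
\int_{\R^2}L_1\hat\psi\rd\bx=\int_{-\pi}^\pi\int_\R\frac{\psi(t\vec e_\varphi)}{2|t|}\rd t\;\tO_{\log}(\varphi)\rd\varphi=\int_{\R^2}\hat L\,\psi\rd\xi .
\]
So $L-L_1$, which is continuous away from $0$, is a polynomial. It grows at most logarithmically and is therefore constant. In particular $\int_{-\pi}^\pi\tO_{\log}\rd\varphi=1$.

Since $L+|\bx|^2\ge\frac12|\bx|^2-C$, measures of finite energy have finite second moments. Let $\rho$ have center of mass $0$ and covariance $\Sigma$. Tonelli's theorem, applied to $-\ln|y|+y^2\ge0$, gives
\[
E_{\log}[\rho]=\frac12\int_{-\pi}^\pi J_0[P_\varphi\rho]\,\tO_{\log}(\varphi)\rd\varphi+\tr\Sigma+\text{constant}.
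\]
Proposition \ref{prop_comp} follows as before, now with
\[
\cE(\Sigma)=-\frac14\int_{-\pi}^\pi\ln(\Sigma_\varphi)\,\tO_{\log}(\varphi)\rd\varphi+\tr\Sigma+\text{constant}.
\]
The bound $\Sigma_\varphi\le\tr\Sigma$ justifies Fatou's lemma and shows that $\cE$ has compact sublevel sets in $S_+$. Since $-\ln v$ is strictly convex, both steps of the proof of Theorem \ref{thm_ell} apply. In case (ii) they give $\int_{-\pi}^\pi|\sin(\varphi-\eta)|^{-2}\,\tO_{\log}(\varphi)\rd\varphi<\infty$, and hence $\tO_{\log}(\eta)=0$.
\end{proof}

\appendix

\section{An integral formula}\label{app}

The function $U$ is expressed through hypergeometric functions in \cite[Section 2]{FMMRSV}. We use instead one contour integral, in the tradition of Carleman's treatment of Abel's equation \cite{Car}. It gives the equality and the inequality in Lemma \ref{lem_U} together.

\begin{proof}[Proof of Lemma \ref{lem_U}]
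Put $p=\frac{1-s}2\in(-\frac12,\frac12)$ and $g(y)=y(1-y^2)^{-p}$, a positive multiple of $-h'$ on $(-1,1)$. Since $h$ is even, integration by parts gives, for some $c>0$,
\begin{equation}\label{ibp}
\hat h(t)\cos(2\pi tx)=\int_{-1}^1h(y)\cos\big(2\pi t(y-x)\big)\rd y=\frac ct\int_{-1}^1g(y)\sin\big(2\pi t(y-x)\big)\rd y .
\end{equation}
Taking $x=0$, we see that $\hat h(t)=O(t^{-1})$. If $s\ge1$, then $g$ has bounded variation and $\hat h(t)=O(t^{-2})$. In both cases $\hat h(t)t^{s-1}$ is integrable.

For $u\ne0$ we have
\[
\int_0^Tt^{s-2}\sin(2\pi tu)\rd t=\sgn(u)|u|^{2p}\int_0^{T|u|}t^{s-2}\sin(2\pi t)\rd t .
\]
The last integral is uniformly bounded and has a positive limit as $T\to\infty$, by the alternating series test. Also $g(y)|y-x|^{2p}$ is integrable on $(-1,1)$ for every $x$, since $-p$, $p$ and $2p$ all exceed $-1$. By \eqref{ibp} and dominated convergence, $U$ is a positive multiple of
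\[
V(x)=\int_{-1}^1g(y)\sgn(y-x)|y-x|^{2p}\rd y .
\]
If $s=1$, then $V(x)=(1-x^2)_+$ and we are done. Assume $s\neq1$ and, as $U$ is even, $x\ge0$.

On the upper half-plane, with all arguments taken in $[0,\pi]$, consider
\[
f(z)=z\,(z-1)^{-p}(z+1)^{-p}(z-x)^{2p}=z-2px+\frac{p(1-sx^2)}{z}+O(|z|^{-2})\qquad(|z|\to\infty).
\]
Its singularities on the real axis have exponents greater than $-1$, so Cauchy's theorem applies on the upper half-disk of any large radius $R$. The integral of $z-2px$ over the semicircle is real, and that of $1/z$ is $i\pi$. Taking imaginary parts and letting $R\to\infty$, we obtain
\[
\int_\R\operatorname{Im}f(y)\rd y=-\pi p(1-sx^2).
\]
On the real axis,
\[
\operatorname{Im}f(y)=y\,|1-y^2|^{-p}|y-x|^{2p}\cdot
\begin{cases}
-\sin(\pi p)\sgn(y-x),&|y|<1,\\
\sin(2\pi p),&1<y<x,\\
0,&y<-1\text{ or }y>\max\{1,x\}.
\end{cases}
\]
Dividing by $-\sin(\pi p)$ yields
\[
V(x)=\frac{\pi p}{\sin(\pi p)}(1-sx^2)+2\cos(\pi p)\int_1^{\max\{1,x\}}y\,(y^2-1)^{-p}(x-y)^{2p}\rd y .
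\]
The last term vanishes for $x\le1$, and it is nonnegative because $|p|<\frac12$.
\end{proof}

\end{document}
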